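\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\hx}{\hat\xi}
\newcommand{\hj}{\hat\jmath}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title{One Boot Fits All:\\ Holographic Universality of the Large Volume Scenario\\ on an Arbitrary Calabi-Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Quevedo found that the light sector of the Large Volume Scenario (LVS) is universal when expressed through $R_{AdS}$. This has been shown for volumes with diagonal blow-up cycles, at leading order in $1/\ln R_{AdS}$. Within the same supergravity model, we prove it for an arbitrary Calabi-Yau with any number of instantons on independent prime divisors, and we extend it by three orders. We first classify the vacua. Large volume minima exist if and only if the Euler number is negative and the instanton divisors form the exceptional locus of a projective contraction to points, subject to one explicit ampleness condition. In each such vacuum exactly one K\"ahler modulus is dual to a light non-marginal operator, and its dimension $\Delta_\Phi$ tends to $\frac32(1+\sqrt{19})$ from below at a universal rate. For isotropic compactifications, all its self-couplings are universal functions of $\Delta_\Phi$ through order $1/\ln^3R_{AdS}$. This order is optimal, and the microphysics enters the next one through a single non-negative number. Non-diagonal divisors can also give a sector with $\Delta\sim\V^{1/3}$, made of moduli which the standard count treats as flat directions.
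\end{abstract}

\section{Introduction}

A holographic test of a moduli stabilisation scenario is most useful if the scenario makes a definite prediction for the dual CFT. If the prediction depended on the compactification, then excluding one set of CFT data would only send us to the next Calabi-Yau.

Conlon and Quevedo \cite{CQ} argued that the Large Volume Scenario \cite{BBCQ,CQS} does make such a prediction (see \cite{dAGQV} for earlier work). For the volume $\V\propto\tau_b^{3/2}-\tau_s^{3/2}$ they showed that, as $\V\to\infty$, the volume modulus $\Phi$ has
\begin{equation}\label{CQ}
\Delta_\Phi\to\Delta_*=\tfrac32\big(1+\sqrt{19}\big),\qquad
\frac{V^{(k)}}{V}\to(-\lambda)^k(1-k),\qquad \lambda=\sqrt{27/2},
\end{equation}
and that it couples to its axion through $e^{-\sqrt{8/3}\,\Phi}$. We set $M_P=1$ throughout. The corrections, of order $1/\ln R_{AdS}$, were regarded as model-dependent. Conlon and Revello \cite{CR} derived anomalous dimensions from these data. Conlon, Ning and Revello \cite{CNR} recovered \eqref{CQ} in fibred models, with volumes of the form $f(\tau_{\rm large})-\sum_i\lambda_i\tau_i^{3/2}$.

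All these derivations start from a special volume, in which each small cycle is a diagonal blow-up \cite{CKM,Gray}. For a general Calabi-Yau the volume cannot even be written explicitly in terms of the four-cycle moduli. Moreover, LVS minima without any diagonal del Pezzo divisor do occur: examples with $h^{1,1}=3$ were found in \cite{AACQS}. This leaves two questions. Is \eqref{CQ} a property of every LVS vacuum? And at what order does the microphysics really become visible?

This paper answers both questions within the standard LVS supergravity. The first requires knowing what the vacua are. The closest earlier result is the LARGE Volume Claim of Cicoli, Conlon and Quevedo \cite{CCQ}. It says that minima exist exactly when $h^{2,1}>h^{1,1}>1$ and the $n$ small cycles are blow-ups of point-like singularities, and that there are then $h^{1,1}-n-1$ flat directions. The link with point-like singularities is due to them. We make it into a theorem by constructing the contraction $X\to\bar X$ from the vacuum equations, and we identify a condition on the instanton exponents. The number of flat saxionic directions turns out to be $\rho(\bar X)-1$, where $\rho$ is the Picard number. This can be smaller than $h^{1,1}-n-1$.

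For the second question, the useful step is to trade the expansion parameter $1/\ln\V$ for the CFT quantity
\begin{equation}\label{epsDelta}
3-\tfrac{2}{27}\Delta_\Phi(\Delta_\Phi-3).
\end{equation}
The first three corrections to every self-coupling in \eqref{CQ} are then pure numbers. The fourth depends on one non-negative parameter, which gives a sharp one-sided bound.

Section \ref{sec:vacua} reviews the potential and classifies its large volume minima. Section \ref{sec:dims} finds the dimensions of the light and heavy modes, and section \ref{sec:couplings} treats the higher-point couplings. Section \ref{sec:examples} works out a family of non-diagonal examples. Section \ref{sec:bootland} discusses the bootland conjectures of \cite{CQ}.

\section{Large Volume Vacua on a General Calabi-Yau}\label{sec:vacua}

\subsection{The Potential}

Let $X$ be a smooth projective Calabi-Yau threefold with $h=h^{1,1}$, orientifolded with $h^{1,1}_-=0$. The Einstein frame K\"ahler class is $J$, and
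\[
\V=\tfrac16J^3,\qquad L=\ln\V,\qquad \ell=1/g_s .
\]
After the dilaton and complex structure moduli are integrated out, LVS is defined by \cite{BBCQ,BBHL}
\begin{equation}\label{model}
K=K_0-2\ln\Y,\qquad \Y=\V+\tfrac12\hx,\qquad W=W_0+\sum_{\alpha=1}^nA_\alpha e^{-a_\alpha T_\alpha}.
\end{equation}
Here $\hx=\xi\ell^{3/2}$, $\xi=-\zeta(3)\chi(X)/(2(2\pi)^3)$ and $e^{K_0}\propto g_s$. The fields $T_\alpha=\tau_\alpha+i\theta_\alpha$ have $\tau_\alpha=\frac12J^2\cdot D_\alpha$. The divisors $D_1,\dots,D_n$, with $n\ge1$, are prime and have linearly independent classes. They may be singular and may intersect each other. The constants $W_0\neq0$, $A_\alpha\ne0$ and $a_\alpha>0$ are arbitrary. We hold them fixed and treat $g_s$ as a free parameter.

As in \cite{AACQS}, we use $J$ as the variable. Extend the $D_\alpha$ to a basis $D_i$ and write $J=t^iD_i$ and $\kappa_{ij}=J\cdot D_i\cdot D_j$, so that $d\tau_i=\kappa_{ij}dt^j$. Then
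\begin{equation}\label{metric}
K_i=-\frac{t^i}{2\Y},\qquad
K_{i\bar\jmath}=-\frac{(\kappa^{-1})^{ij}}{4\Y}+\frac{t^it^j}{8\Y^2},\qquad
K^{i\bar\jmath}=-4\Y\kappa_{ij}+\frac{4\Y\,\tau_i\tau_j}{\V-\hx/4}.
\end{equation}
Define
\[
u_\alpha=-\frac{4\V a_\alpha A_\alpha}{W_0}e^{-a_\alpha T_\alpha},\qquad
w=-\sum_\alpha\frac{u_\alpha}{4\V a_\alpha},\qquad
M_{\alpha\beta}=-J\cdot D_\alpha\cdot D_\beta .
\]
For any vector $u$ we put $D_u=\sum u_\alpha D_\alpha$. With $\mathcal N=\frac14e^{K_0}|W_0|^2$, the F-term potential is exactly
\begin{equation}\label{exact}
V=\frac{\mathcal N}{\V^2\Y}\left\{M(u,\bar u)+\frac{\V}{\V-\hx/4}\left[\frac{|\tau\cdot u|^2}{\V}-4\re\big((1+\bar w)\,\tau\cdot u\big)+\frac{3\hx\V}{\Y}|1+w|^2\right]\right\}.
\end{equation}
We write the expression in braces as $F+E$, where
\begin{equation}\label{F}
F=M(u,\bar u)-4\,\tau\cdot\re u+3\hx
\end{equation}
contains the three familiar LVS terms. The remainder $E$ will be estimated.

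\subsection{Classification of the Vacua}

\begin{definition}
A \emph{large volume sequence} is a sequence of local minima of \eqref{exact}, with $g_s\to0$, such that
\begin{enumerate}
\item[(i)] $g_s^{3/2}\V\to\infty$;
\item[(ii)] $\sqrt{g_s}\,J-B$ is nef, for some fixed K\"ahler class $B$;
\item[(iii)] each $g_s\tau_\alpha$ is bounded.
\end{enumerate}
\end{definition}
In string units, these conditions say that the volume diverges, that no curve shrinks to zero size, and that the cycles kept in $W$ stay small. The class $B$ may be arbitrarily small. We do not assume that the volume is exponentially large, that it grows isotropically, or that the instantons are comparable in size.

Let
\[
N=\{P\in H^2(X,\mathbb R):\ P\cdot D_\alpha=0\text{ in }H^4(X,\mathbb R)\text{ for all }\alpha\},\qquad \rho=\dim N .
\]
The potential depends on $J$ only through $\V$ and $J \bmod N$. The relevant geometric condition is the following.
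\begin{quote}
\textbf{(C)} There are a divisor $S=\sum s_\alpha D_\alpha$ with all $s_\alpha>0$ and a K\"ahler class $J_1$ such that $J_1+S\in N$ and $\frac12S^2\cdot D_\alpha=1/a_\alpha$ for all $\alpha$.
\end{quote}

\begin{theorem}\label{thm:vacua}
A large volume sequence exists if and only if $\chi(X)<0$ and {\rm (C)} holds. In that case $S$ is unique, and along every large volume sequence
\begin{equation}\label{limits}
g_sL\to\left(\frac{3\xi}{S^3}\right)^{2/3},\qquad
\frac{u_\alpha}{\sqrt L}\to s_\alpha,\qquad
\frac{J}{\sqrt L}\to-S \pmod N .
\end{equation}
\end{theorem}

We use two standard forms of the Hodge index theorem \cite{Laz}.
\begin{enumerate}
\item[(H1)] For K\"ahler $J$, the form $(y,y')\mapsto J\cdot y\cdot y'$ has signature $(1,h-1)$.
\item[(H2)] Let $D$ be a prime divisor, with $j^2\cdot D>0$ and $j\cdot y\cdot D=0$. Then $y^2\cdot D\le0$. If equality holds, $y$ is numerically trivial on $D$ and $y\cdot D=0$.
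\end{enumerate}
The second is the theorem for surfaces, applied to a resolution of $D$. Taking $j$ K\"ahler shows that $N$ consists of the classes numerically trivial on every $D_\alpha$. The meaning of (C) is then as follows.

\begin{lemma}\label{lem:contract}
Suppose {\rm (C)} holds. There is a birational morphism $\pi:X\to\bar X$ to a normal projective variety which contracts each connected component of $\bigcup D_\alpha$ to a point and is an isomorphism elsewhere. The space $N$ is the pull-back of the real N\'eron-Severi space of $\bar X$, so $\rho=\rho(\bar X)$. The matrix $M^S_{\alpha\beta}=S\cdot D_\alpha\cdot D_\beta$ is positive definite, and $S$ is unique.
\end{lemma}

\begin{proof}
The class $P=J_1+S$ is ample plus effective, so it is big. It has degree zero on curves in $\bigcup D_\alpha$ and positive degree on all other curves, so it is nef. By the basepoint-free theorem for real divisors \cite[Theorem 3.9.1]{BCHM}, a nef and big real class on a smooth projective variety with trivial canonical bundle is the pull-back of an ample class under a birational contraction. This gives $\pi$. The same argument applies to all classes in $N$ close to $P$. They contract the same curves, so they are also pulled back from $\bar X$. Conversely, every pull-back lies in $N$.

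Since $J_1\cdot P^2>0$ and $J_1\cdot P\cdot D_\alpha=0$, (H1) shows that $M^S_{\alpha\beta}=-J_1\cdot D_\alpha\cdot D_\beta$ is positive definite. This holds on the whole convex set of $s$ for which $-D_s$ is K\"ahler modulo $N$. There $\frac16D_s^3$ is strictly convex, so its gradient $\frac12D_s^2\cdot D_\alpha$ is injective.
\end{proof}

Thus (C) says that such a contraction exists, and that the equations $\frac12S^2\cdot D_\alpha=1/a_\alpha$ have a positive solution with $-S$ ample relative to $\pi$.

\subsection{From the Vacuum to the Contraction}

We now prove necessity in Theorem \ref{thm:vacua}. The idea, modelled on the Zariski decomposition, is to split $J$ into a combination of the $D_\alpha$ and a part orthogonal to them, and then vary along the second part.

We pass to subsequences freely. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants independent of $\ell$, and $c$ denotes a positive constant.

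\begin{lemma}\label{lem:apriori}
Along a subsequence of any large volume sequence the following hold.
\begin{enumerate}
\item[(a)] $\tau_\alpha\asymp\ell$, and $J/\sqrt\ell$ converges modulo $N$ to a class $\hj$.
\item[(b)] $N$ contains a non-zero nef class $H$.
\item[(c)] $M\ge\sqrt\ell\,M^B\ge0$, where $M^B_{\alpha\beta}=-B\cdot D_\alpha\cdot D_\beta$. The kernel of $M^B$ is either zero or spanned by a vector $\mu$ with $D_\mu=H$. In the second case $\mu\cdot\tau\gtrsim\ell$.
\item[(d)] There are classes $\delta_\alpha J=O(\ell^{-1/2})$ with $J\cdot\delta_\alpha J\cdot D_\beta=\delta_{\alpha\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (ii), $2\tau_\alpha\ge\sqrt\ell\,J\cdot B\cdot D_\alpha\ge\ell\,B^2\cdot D_\alpha$. With (iii), the class $j=J/\sqrt\ell$ obeys $j^2\cdot D_\alpha\geq0$ and $0\le j\cdot B\cdot D_\alpha\lesssim1$. These inequalities define a compact set in the Lorentzian N\'eron-Severi space of a resolution of $D_\alpha$. So $j$ is bounded modulo $N$.

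(b) By (i), $|J|\gg\sqrt\ell$. Take $H=\lim J/|J|$.

(c) For any K\"ahler class $J'$ we have $J'\cdot H^2\ge0$ and $J'\cdot H\cdot D_\alpha=0$. By (H1), $J'\cdot D_y^2\le0$ for real $y$, with equality only if $D_y\propto H$. Apply this to $B$ and, by continuity, apply the inequality to the nef class $J-\sqrt\ell B$. If $\mu$ exists, then $2\mu\cdot\tau=J^2\cdot H\ge\ell B^2\cdot H$.

(d) The map $y\mapsto\hj\cdot D_y\in H^4$ is injective. Indeed, if $\hj\cdot D_y=0$, then intersecting with $D_y$ gives $y\in\ker M^B$, and intersecting with $\hj$ gives $y\cdot\tau=o(\ell)$. By (c), $y=0$. The transposed map is therefore surjective, and nearby maps have uniformly bounded right inverses.
\end{proof}

Moving $J$ along $H$ changes $\V$ and leaves $J\bmod N$ fixed. So $L$, $J\bmod N$ and the $\theta_\alpha$ can be varied independently. Define
\[
r=Mu-2\tau .
\]
At fixed $\V$, a variation $\delta J \bmod N$ has $\delta\tau_\alpha=J\cdot\delta J\cdot D_\alpha$ and
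\begin{equation}\label{var}
\delta F=-\delta J\cdot D_u\cdot D_{\bar u}-\sum_\alpha\delta\tau_\alpha\big[2a_\alpha\re(u_\alpha\bar r_\alpha)+4\re u_\alpha\big].
\end{equation}
The axion derivatives are
\begin{equation}\label{axion}
\partial_{\theta_\alpha}F=2a_\alpha\im(u_\alpha\bar r_\alpha),\qquad
\partial^2_{\theta_\alpha}F=2a_\alpha^2\big[M_{\alpha\alpha}|u_\alpha|^2-\re(u_\alpha\bar r_\alpha)\big],
\end{equation}
and stationarity in $L$ reads
\begin{equation}\label{vol}
(2+\V/\Y)(F+E)=2\re(u\cdot\bar r)+\partial_LE .
\end{equation}

\paragraph{Step 1: the remainder.}
The $u$-independent part of $E$ depends only on $\V$ and is $O(\hx^2/\V)$. Every other term has a factor $u_\alpha$ or $\bar u_\alpha$, a polynomially bounded coefficient, and a further factor $u_\beta/\V$, $\bar u_\beta/\V$ or $\hx/\V$. Also, $\tau_\alpha$ only occurs together with $u_\alpha$ or $\bar u_\alpha$.

By (a), $u/\V=O(e^{-c\ell})$. If $L=o(\ell)$ on a subsequence, then $u$ itself is exponentially small. For $\xi\ne0$, \eqref{vol} would then read $9\hx(1+o(1))=0$, which is impossible. So either $\xi=0$ or $L\gtrsim\ell$, and in both cases $\hx/\V=O(e^{-c\ell})$. At fixed $\V$, the remainder is thus a function of the $T_\alpha$ with
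\begin{equation}\label{Ebound}
\partial_{\tau_\alpha}E,\quad\partial_{\theta_\alpha}E,\quad\partial^2_{\theta_\alpha}E\ =\ O(e^{-c\ell}|u_\alpha|).
\end{equation}

\paragraph{Step 2: the size of the instantons.}
Let $u_\perp$ be the component of $u$ orthogonal to $\ker M^B$. By (c), $M(u,\bar u)\gtrsim\sqrt\ell\,|u_\perp|^2$. Since $H\cdot D_\beta=0$, only $u_\perp$ contributes to $D_u\cdot D_{\bar u}$. Hence $|\delta_\alpha J\cdot D_u\cdot D_{\bar u}|\lesssim M(u,\bar u)/\ell$. Stationarity along $\delta_\alpha J$ and $\theta_\alpha$ now gives
\[
|u_\alpha r_\alpha|\lesssim M(u,\bar u)/\ell+|u| .
\]
Sum over $\alpha$ and use $u\cdot\bar r=M(u,\bar u)-2\tau\cdot u$. This yields $M(u,\bar u)\lesssim\ell|u|$, and so
\[
|u_\alpha r_\alpha|\lesssim|u|,\qquad |u_\perp|^2\lesssim\sqrt\ell\,|u| .
\]
Suppose $|u|/\sqrt\ell\to\infty$. Then $|u_\perp|=o(|u|)$, so $\mu$ exists and $|u_\alpha|\asymp|u|$ whenever $\mu_\alpha\ne0$. For these $\alpha$ we get $r_\alpha=O(1)$. This contradicts $\mu\cdot r=-2\mu\cdot\tau$, which has size $\ell$. Therefore
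\begin{equation}\label{size}
|u|\lesssim\sqrt\ell,\qquad |u_\alpha r_\alpha|\lesssim\sqrt\ell .
\end{equation}

\paragraph{Step 3: signs.}
Let $\hat s$, $\hat r$, $\hat\tau$ and $\hat M$ be the limits of $u/\sqrt\ell$, $r/\ell$, $\tau/\ell$ and $M/\sqrt\ell$. Call $\alpha$ \emph{active} if $\hat r_\alpha=0$. For inactive $\beta$, \eqref{size} gives $u_\beta=O(\ell^{-1/2})$, so $\hat s_\beta=0$.

On the active indices we have $\hat M\hat s=2\hat\tau$. The vector $\mu$ cannot be supported on them, since $\mu\cdot\hat r\neq0$. So the active block of $\hat M$ is positive definite, and $\hat s$ is real. The off-diagonal entries of $\hat M$ are non-positive, because distinct prime divisors meet in an effective cycle. Split $\hat s=s_+-s_-$ into positive and negative parts. Then
\[
0\le2\hat\tau\cdot s_-=\hat M(s_-,s_+)-\hat M(s_-,s_-)\le-\hat M(s_-,s_-),
\]
so $s_-=0$. If an active $\hat s_\alpha$ vanished, we would have $2\hat\tau_\alpha=(\hat M\hat s)_\alpha\le0$. Thus $\hat s_\alpha>0$ for every active $\alpha$.

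For inactive $\beta$ it follows that $\hat r_\beta\le-2\hat\tau_\beta<0$. At a minimum, \eqref{axion} and \eqref{Ebound} give $\im(u_\beta\bar r_\beta)=O(e^{-c\ell}|u_\beta|)$ and $\re(u_\beta\bar r_\beta)\le O(|u_\beta|)$. Since $|r_\beta|\asymp\ell$, we conclude that
\begin{equation}\label{sign}
-\re(u_\beta\bar r_\beta)\gtrsim\ell\,|u_\beta|\qquad(\beta\text{ inactive}).
\end{equation}

\paragraph{Step 4: the Hodge index argument.}
Fix a representative of $\hj$ and put $\hat S=D_{\hat s}$ and $P=\hj+\hat S$. Then
\[
\hj\cdot P\cdot D_\alpha=-\hat r_\alpha .
\]
For active $\alpha$ this vanishes, while $\hj^{\,2}\cdot D_\alpha>0$. So (H2) gives $P^2\cdot D_\alpha\le0$. It also follows that $\hj\cdot P\cdot\hat S=0$, and therefore $P\cdot\hat S^2=P^2\cdot\hat S$.

Now take $\delta J=P$ in \eqref{var}, so that $\delta\tau_\alpha=\sqrt\ell\,(-\hat r_\alpha+o(1))$. By \eqref{size}, the active terms in the sum are $o(\ell)$. By \eqref{sign}, each inactive term contributes at least $c\,\ell^{3/2}|u_\beta|$ to $\delta F$. Hence
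\[
0=\delta(F+E)\ge-\ell\sum_{\alpha\ \rm active}\hat s_\alpha\,P^2\cdot D_\alpha+o(\ell).
\]
This forces $P^2\cdot D_\alpha=0$ for every active $\alpha$. By (H2), $P\cdot D_\alpha=0$ for these $\alpha$.

We use this to evaluate the same variation again. The active $\delta\tau_\alpha$ now vanish exactly, and only inactive indices contribute to $P\cdot D_u\cdot D_{\bar u}$. With \eqref{Ebound},
\[
0=\delta(F+E)\ge\sum_{\beta\ \rm inactive}|u_\beta|\left(c\,\ell^{3/2}-O(\ell^{-1/2})\right).
\]
No $u_\beta$ is zero, so there are no inactive indices. In particular $P\in N$.

\paragraph{Step 5: condition (C).}
We have shown that $J/\sqrt\ell+\hat S\to0$ modulo $N$. Choose classes $e\to0$ with $J/\sqrt\ell-e+\hat S\in N$. By (ii), $J/\sqrt\ell-e$ is K\"ahler for large $\ell$. Since $|u_\alpha|\asymp\sqrt\ell$, we have $a_\alpha\tau_\alpha=L+O(\ln\ell)$. So $L/\ell$ tends to some $\hat L>0$, and $\frac12\hat S^2\cdot D_\alpha=\hat\tau_\alpha=\hat L/a_\alpha$. Thus $S=\hat S/\hat L^{1/2}$ satisfies (C).

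Finally, \eqref{vol} and \eqref{size} give $F=O(\sqrt\ell)$, whereas $F/\ell^{3/2}\to3\xi-\hat S^3$. Hence $3\xi=\hat L^{3/2}S^3$. This is positive because $S^3=2\sum s_\alpha/a_\alpha$, and so $\chi<0$. Since $S$ is unique, the limits do not depend on the subsequence. This proves necessity and \eqref{limits}.

\subsection{Integrating Out the Heavy Moduli}\label{sec:integrate}

Now assume $\chi<0$ and (C). We construct the vacua in a form which also controls the logarithmic corrections. By Lemma \ref{lem:contract}, $N$ meets the span of the $D_\alpha$ only in zero. Put
\[
\nu=h-n-\rho\ge0,
\]
and let $Z\in\mathbb R^\nu$ be the image of $J$ in $H^2/(N\oplus\operatorname{span}D_\alpha)$. Define $x$ and $\eta$ by
\begin{equation}\label{x}
\V=\V_0\sqrt x\,e^x,\qquad\eta=1/x .
\end{equation}
The constant $\V_0$ is fixed as follows:
\begin{equation}\label{q}
C_\alpha=\frac{4\V_0a_\alpha|A_\alpha|}{|W_0|},\qquad q_\alpha=\frac1{a_\alpha}\ln\frac{C_\alpha}{s_\alpha},\qquad s\cdot q=0 .
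\end{equation}
Introduce the rescaled variables $v=u/\sqrt x$, $\zeta=Z/\sqrt x$, $j=J/\sqrt x \bmod N$ and $\tilde\tau=\tau/x$. Since $M^S$ is invertible, $(\tilde\tau,\zeta)$ are analytic coordinates for $j$ near $-S$. Also
\[
\tilde\tau_\alpha=\frac1{a_\alpha}\left(1+\eta\ln\frac{C_\alpha}{|v_\alpha|}\right).
\]
It follows that
\[
F=3\hx+x^{3/2}f(v,\zeta;\eta),\qquad f=-j\cdot D_v\cdot D_{\bar v}-4\tilde\tau\cdot\re v,
\]
where $f$ is real analytic near $(s,0;0)$.

To expand $f$, let $\tilde S=D_{\tilde s}$ be the solution of $\frac12\tilde S^2\cdot D_\alpha=\tilde\tau_\alpha$ near $S$. Let $z\in H^2/N$ be the representative of $\zeta$ with $\tilde S\cdot z\cdot D_\alpha=0$ for all $\alpha$. Then $j=-\tilde S+z-D_y$, where $y$ is fixed by $2\tilde S\cdot D_y\cdot D_\alpha=-z^2\cdot D_\alpha+O(|z|^3)$. With $b=v-\tilde s$, substitution gives
\begin{equation}\label{fexp}
f=-\tilde S^3+\tilde S\cdot D_b\cdot D_{\bar b}-\tfrac12z^2\cdot\tilde S+O\big(|z||b|^2+|z|^2|b|+|z|^3\big).
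\end{equation}
The second term is positive definite in $b$ by Lemma \ref{lem:contract}. The third is positive definite in $z$ by (H2), because all $\tilde s_\alpha$ are positive.

At $\eta=0$ we have $\tilde S=S$, so $(s,0)$ is a non-degenerate minimum. By the analytic implicit function theorem, for small $\eta$ there is a unique critical point in a fixed neighbourhood. It is a non-degenerate minimum and depends analytically on $\eta$. The symmetry $v\to\bar v$ makes $v$ real. We have $b=O(\eta)$, and the $z$ equation in \eqref{fexp} then gives
\begin{equation}\label{zsmall}
\zeta=O(\eta^2).
\end{equation}

Write the minimum value of $f$ as $-\varphi(\eta)$. To find it through order $\eta^2$ we may set $z=0$. We use $d\tilde\tau=M^{\tilde S}d\tilde s$, $d(\tilde S^3)=3\tilde s\cdot d\tilde\tau$, $(M^Ss)_\alpha=2/a_\alpha$ and
\[
\tilde\tau_\alpha-\frac1{a_\alpha}=\eta q_\alpha-\frac{\eta\,(v_\alpha-s_\alpha)}{a_\alpha s_\alpha}+O(\eta^3),\qquad
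v-s=b+\eta(M^S)^{-1}q+O(\eta^2).
\]
Together with $s\cdot q=0$, these give
\[
f=-S^3-\tfrac32\eta^2\,q\cdot(M^S)^{-1}q+\tfrac32\eta\,M^S(s,b)+M^S(b,b)+O(\eta^3).
\]
The minimum is at $b=-\frac34\eta s+O(\eta^2)$, and $M^S(s,s)=S^3$. Therefore
\begin{equation}\label{phi}
\varphi(\eta)=S^3\left[1+\left(\frac9{16}+\frac38\sigma^2\right)\eta^2+O(\eta^3)\right],\qquad
\sigma^2=\frac{4\,q\cdot(M^S)^{-1}q}{S^3}\ge0 .
\end{equation}
For disjoint divisors, $\sigma^2$ is the variance of $\ln(a_\alpha|A_\alpha|/s_\alpha)$ with weights $s_\alpha/a_\alpha$.

We now restore the remainder. On this neighbourhood, for $L\asymp\ell$, the difference $\V^3V/\mathcal N-F$ is $O(L^3/\V)$. So is each of its derivatives in $(v,\zeta,L)$. It therefore shifts the non-degenerate minimum by at most this amount, and keeps $v$ real. The effective potential for the volume is
\begin{equation}\label{Veff}
V_{\rm eff}=\mathcal Ne^{-3L}\left[U(L)+O(L^3/\V)\right],\qquad U=3\hx-x^{3/2}\varphi(1/x),
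\end{equation}
and the error estimate may be differentiated. In particular, the logarithmic corrections sum to a convergent series in $1/x$.

Let primes on $U$ denote $L$ derivatives, and define
\[
\ep=U''/U' .
\]
Since $dx/dL=(1+\eta/2)^{-1}$, \eqref{phi} gives
\begin{equation}\label{eps}
U'=-\frac{3S^3\sqrt x}{2+\eta}\left[1-\left(\frac3{16}+\frac{\sigma^2}8\right)\eta^2+O(\eta^3)\right],\qquad
\ep=\frac\eta2+\frac{\eta^2}4+\frac{\sigma^2\eta^3}4+O(\eta^4).
\end{equation}
Up to the error in \eqref{Veff}, the vacuum equation is $U'=3U$. The function $3U-U'$ has derivative $(3-\ep)U'<0$, and it changes sign at $x\simeq(3\xi/S^3)^{2/3}\ell$. So there is exactly one solution with $L\asymp\ell$. There
\begin{equation}\label{vac}
V<0,\qquad|V|\asymp\frac{\mathcal N\sqrt L}{\V^3},\qquad
\partial_L^2V_{\rm eff}=|V|\left(9-3\ep+O(L^3/\V)\right),
\end{equation}
so it is an AdS minimum.

It remains to realise this solution inside the K\"ahler cone. The value of $j$ has a representative $J_1+o(1)$. Take $J=\sqrt x\,(J_1+o(1))+tP_0$, where $P_0$ is the pull-back of any ample class on $\bar X$ and $t>0$ is fixed by the volume. Conditions (i)--(iii) then hold. This completes the proof of Theorem \ref{thm:vacua}. \qed

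By \eqref{limits}, every large volume sequence eventually enters the neighbourhood just described. The formulae of this subsection therefore apply to all of them.

\section{Conformal Dimensions}\label{sec:dims}

The dual dimensions are given by $\Delta(\Delta-3)=m^2R_{AdS}^2$, with $R_{AdS}^2=3/|V|$. Fix a complement of $N$ and write $J=J_N+O(\sqrt L)$ with $J_N\in N$. We call a sequence \emph{isotropic} if
\[
\omega=J_N/(J_N^3/6)^{1/3}
\]
stays in a compact subset of the pulled-back ample cone of $\bar X$. The sequences constructed above are isotropic, and for $\rho=1$ all sequences are.

\begin{theorem}\label{thm:dims}
Along every large volume sequence, the $2h$ real K\"ahler moduli consist of:
\begin{enumerate}
\item[(a)] one scalar $\Phi$ with
\begin{equation}\label{Delta}
\Delta_\Phi=\tfrac32\left(1+\sqrt{19-6\ep}\,\right)+O(\delta);
\end{equation}
\item[(b)] $\rho-1$ massless saxions and $h-n$ massless axions, with $\Delta=3$;
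\item[(c)] $\nu$ scalars with $\Delta\gtrsim\sqrt L$, and $2n$ scalars with $\Delta\asymp\V^{1/2}L^{3/4}$.
\end{enumerate}
In general $\delta=L^{-2}$. For isotropic sequences $\delta=\V^{-1/3}$, and the $\nu$ scalars in {\rm (c)} have $\Delta\asymp\V^{1/3}$.
\end{theorem}

By \eqref{vac}, $\ln R_{AdS}=\frac32L+O(\ln L)$. So every sequence, however anisotropic, obeys\footnote{The correction equals $-9/(4\sqrt{19}\,L)$ to first order. This agrees with the formula for $V''$ in \cite{CQ}. It differs from the coefficient displayed there for $\Delta$, which amounts to $-\Delta_*/(3L)$.}
\begin{equation}\label{DeltaR}
\Delta_\Phi=\Delta_*-\frac{27}{8\sqrt{19}\,\ln R_{AdS}}+O\!\left(\frac{\ln\ln R_{AdS}}{\ln^2R_{AdS}}\right).
\end{equation}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
\hline
Mode & Number & Conformal dimension\\ \hline\hline
Axions & $h-n$ & $3$\\
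Fibre moduli & $\rho-1$ & $3$\\
Volume modulus $\Phi$ & $1$ & $\frac32(1+\sqrt{19-6\ep})$\\
Moduli $Z$ & $h-n-\rho$ & $\asymp\V^{1/3}$\\
$\tau_\alpha,\ \theta_\alpha$ & $2n$ & $\asymp\V^{1/2}(\ln\V)^{3/4}$\\ \hline
\end{tabular}
\caption{Operators dual to the K\"ahler moduli in an isotropic LVS vacuum on any Calabi-Yau.}
\end{table}

\subsection{The Metric Near the Contraction}

The matrix $\kappa/\V^{1/3}$ degenerates in the large volume limit. We first show that for isotropic sequences it does so only along the $D_\alpha$. This is a standard type of consequence of the Hodge index and Lefschetz theorems.

\begin{lemma}\label{lem:kernel}
Let $\omega$ be the pull-back of an ample class on $\bar X$. The kernel of the form $\kappa_\omega(y,y')=\omega\cdot y\cdot y'$ is the span of the $D_\alpha$. Along an isotropic sequence, on the subspace of $H^4$ annihilating all the $D_\alpha$,
\begin{equation}\label{kinv}
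\kappa^{-1}=\V^{-1/3}\left(\kappa_\omega^{-1}+O(\delta')\right),\qquad\delta'=\V^{-1/3}\sqrt L .
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega=cB_1+B_2$, where $B_1$ and $B_2$ are pull-backs of a very ample and an ample class. Let $y$ be in the kernel. By (H1) and continuity, the form defined by $B_i$ has at most one positive direction. Since $B_i\cdot\omega^2>0$ and $B_i\cdot\omega\cdot y=0$, we get $B_i\cdot y^2\le0$. But $\omega\cdot y^2=0$, so $B_1\cdot y^2=0$.

A general $\Sigma\in|B_1|$ is a smooth irreducible surface inside $X^\circ=X\setminus\bigcup D_\alpha$. By (H2), $y|_\Sigma=0$. The Lefschetz theorem for a generic hyperplane section of a smooth quasi-projective threefold \cite[Part II, \S1.2]{GM} says that $H^2(X^\circ,\mathbb R)\to H^2(\Sigma,\mathbb R)$ is injective. So $y$ vanishes on $X^\circ$, and it is therefore a combination of the $D_\alpha$.

In the basis $D_i$, the $D_\alpha D_\beta$ block of $\kappa/\V^{1/3}$ is definite with eigenvalues of size $\delta'$. The mixed block is $O(\delta')$, and the remaining block is $\kappa_\omega+O(\delta')$. The Schur complement of the first block is thus $\kappa_\omega+O(\delta')$, which gives \eqref{kinv}.
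\end{proof}

\subsection{Light and Heavy Modes}

We now prove Theorem \ref{thm:dims}. The potential is a function of $L$ and $y=(\tau_\alpha,\theta_\alpha,Z)$. Let $y_*(L)$ be its minimum at fixed $L$, and put $\vartheta=dy-y_*'\,dL$. By section \ref{sec:integrate}, the Hessian in the vacuum is
\begin{equation}\label{hess}
\partial_L^2V_{\rm eff}\,dL^2+Q(\vartheta),\qquad Q\asymp|V|\left(L\,|\vartheta^T|^2+|\vartheta^Z|^2\right),
\end{equation}
where $\vartheta^T$ collects the $\tau_\alpha$ and $\theta_\alpha$ components. The potential is independent of the other $\rho-1$ saxions and $h-n$ axions. This proves (b).

The non-zero squared masses are the eigenvalues of the product of the matrix \eqref{hess} with the Gram matrix of $(dL,\vartheta^T,\vartheta^Z)$. The latter is computed in the inverse field space metric $\frac12K^{i\bar\jmath}$. By \eqref{metric}, the vectors dual to $dL$ and $d\tau_\alpha$ are respectively
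\[
\delta J=\frac\gamma2J,\qquad
\delta J=-2\Y D_\alpha+\frac{\Y\tau_\alpha}{\V-\hx/4}\,J,
\qquad\text{where}\quad\gamma=\frac{\Y^2}{\V(\V-\hx/4)}=1+O(\hx/\V).
\]
Since $Z$ is linear in $J$ and vanishes on the $D_\alpha$, we find
\begin{gather*}
\langle dL,dL\rangle=\tfrac32\gamma,\qquad\langle dL,d\tau_\alpha\rangle=\gamma\tau_\alpha,\qquad\langle dL,dZ\rangle=\tfrac12\gamma Z,\qquad\langle d\tau_\alpha,dZ\rangle=O(L|Z|),\\
\langle d\tau_\alpha,d\tau_\beta\rangle=\langle d\theta_\alpha,d\theta_\beta\rangle=2\Y M_{\alpha\beta}+O(L^2).
\end{gather*}
The last matrix has eigenvalues $\asymp\V\sqrt L$. Axions are orthogonal to saxions.

For the remaining block we use the saxion kinetic form
\begin{equation}\label{kin}
K_{i\bar\jmath}\,d\tau_id\tau_j=-\frac{J\cdot dJ^2}{4\Y}+\frac{(J^2\cdot dJ)^2}{8\Y^2}.
\end{equation}
By (ii), $J\cdot B^2\le J^3/\ell$ and $J^2\cdot B\le J^3/\sqrt\ell$. Any class of unit norm is a difference of two nef classes, each dominated by a fixed multiple of $B$. So \eqref{kin} is $\lesssim|dJ|^2/L$, and dually $\langle dZ,dZ\rangle\gtrsim L$. In the isotropic case $|J|\lesssim\V^{1/3}$, so \eqref{kin} is $\lesssim\V^{-2/3}|dJ|^2$. Equations \eqref{metric} and \eqref{kinv} supply the opposite bound, and $\langle dZ,dZ\rangle\asymp\V^{2/3}$.

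By \eqref{zsmall}, both $Z_*$ and $Z_*'$ are $O(L^{-3/2})$. Also $\tau_*'=O(1)$ and $\theta_*'=0$. Normalise the three diagonal blocks of the Gram matrix to the identity. The off-diagonal blocks involving $\vartheta^T$ are then $O(L\V^{-1/2})$. The block mixing $dL$ with $\vartheta^Z$ is $O(L^{-2})$ in general and $O(\V^{-1/3})$ in the isotropic case.

As a quadratic form, the Gram matrix therefore equals its block diagonal part up to a factor $1+O(\delta)$. By the min-max principle, dropping the off-diagonal blocks changes each squared mass by such a factor. The $dL$ block gives, using \eqref{vac},
\[
m_\Phi^2R_{AdS}^2=\frac3{|V|}\cdot\frac32\cdot|V|(9-3\ep)\,(1+O(\delta))=\frac{27}2(3-\ep)+O(\delta),
\]
which is \eqref{Delta}. By \eqref{hess}, the other blocks give $2n$ values $m^2R_{AdS}^2\asymp\V L^{3/2}$, and $\nu$ values comparable to the eigenvalues of $\langle dZ,dZ\rangle$. This proves (c). \qed

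\section{Higher-Point Couplings}\label{sec:couplings}

As in \cite{CQ}, we define the light Lagrangian by setting the heavy moduli to their minimum $y_*(L)$ in the two-derivative action. Let $\Phi=\sqrt{2/3}\,L$. The other light fields are $\omega\in N$, with $\omega^3=6$, and the axions $\theta\in H^4$ with $\theta\cdot D_\alpha=0$, measured from their vacuum values.

\begin{theorem}\label{thm:couplings}
Along an isotropic large volume sequence the light Lagrangian is
\begin{equation}\label{Lag}
\mathcal L=\frac12(\partial\Phi)^2-\frac14\,\omega\cdot\partial_\mu\omega\cdot\partial^\mu\omega
+e^{-\sqrt{8/3}\,\Phi}\left[\frac18(\omega\cdot\partial\theta)^2-\frac14\kappa_\omega^{-1}(\partial\theta,\partial\theta)\right]-V_{\rm eff}(\Phi),
\end{equation}
with relative corrections $O(\V^{-1/3}\sqrt L)$ to the kinetic terms. For each fixed $k\ge2$, the $k$th $\Phi$ derivative of the potential in the vacuum is
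\begin{align}\label{couplings}
V^{(k)}=-\frac{3(-\lambda)^k}{R_{AdS}^2}\bigg[&1-k+\binom k2\frac\ep3+\binom k3\frac{\ep^2-2\ep^3+(2+4\sigma^2)\ep^4}9\nonumber\\
&+\binom k4\frac{3\ep^3-14\ep^4}{27}+\binom k5\frac{5\ep^4}{27}+O(\ep^5)\bigg].
\end{align}
Here $\lambda=\sqrt{27/2}$, and $\ep$ equals the CFT quantity \eqref{epsDelta} up to $O(\V^{-1/3})$. The constant $\sigma^2\ge0$ vanishes if and only if $a_\alpha|A_\alpha|/s_\alpha$ is independent of $\alpha$.
\end{theorem}

\begin{proof}
When $y=y_*(L)$, the component of $J$ in the complement of $N$ depends only on $L$. It is $O(\sqrt L)$, as are its derivatives. So
\[
J=\V^{1/3}\big(\omega+O(\delta')\big),\qquad dJ=\V^{1/3}\big(\tfrac13\omega\,dL+d\omega+O(\delta')\big).
\]
Using $\omega^2\cdot d\omega=0$, the form \eqref{kin} becomes $\frac13dL^2-\frac14\omega\cdot d\omega^2$. The axion term follows from \eqref{metric} and \eqref{kinv}, since $\V^{-4/3}=e^{-\sqrt{8/3}\,\Phi}$.

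For the potential, differentiate the expansion of $\ep$ in \eqref{eps} and eliminate $\eta$:
\begin{align}\label{flow}
\frac{d\ep}{dL}&=-\frac{\eta^2}2\left[1+\frac\eta2+\left(\frac32\sigma^2-\frac14\right)\eta^2+O(\eta^3)\right]\nonumber\\
&=-2\ep^2+2\ep^3-(2+4\sigma^2)\ep^4+O(\ep^5).
\end{align}
The right side is analytic in $\ep$. The ratios $e_i=U^{(i+1)}/U'$ satisfy $e_1=\ep$ and $e_{i+1}=de_i/dL+\ep\,e_i$. Thus $e_i=O(\ep^i)$ and, up to $O(\ep^5)$,
\[
e_2=-\ep^2+2\ep^3-(2+4\sigma^2)\ep^4,\qquad e_3=3\ep^3-14\ep^4,\qquad e_4=-15\ep^4 .
\]
Apply the Leibniz rule to $e^{-3L}U$, and use $U'=3U$ and $3L=\lambda\Phi$. This gives
\[
\frac{V^{(k)}}V=(-\lambda)^k\left[1-k+\sum_{i=2}^k\binom ki(-1)^i3^{1-i}e_{i-1}\right]+O(L^3/\V),
\]
which is \eqref{couplings}. The identification of $\ep$ follows from \eqref{Delta}. Finally, $\sigma=0$ means $q=0$, and by \eqref{q} this is the stated condition.
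\end{proof}

Equation \eqref{flow} explains why universality lasts so long. The Euler number and $g_s$ enter $U$ only through an additive constant. The overall size of the instanton prefactors only shifts $L$, and $S^3$ only normalises $U'$. None of these affects the relation between $\ep$ and $d\ep/dL$. The first quantity that does is the mismatch between different instantons.

If $n\geq2$, varying the $A_\alpha$ makes $\sigma^2$ take every value in $[0,\infty)$. The fourth order is therefore not universal, and Theorem \ref{thm:couplings} is optimal in this respect.

\section{Comments on Non-Diagonal Models}\label{sec:examples}

Let $p:X\to\Sigma_d$ be a generic Weierstrass fibration over a del Pezzo surface of degree $1\le d\le9$, with first Chern class $c_1$. These threefolds have $h=11-d$ and $\chi=-60d$ (see e.g.\ \cite{MV}). Their second cohomology is spanned by the section $D$ and by pull-backs from the base, and the involution inverting the fibres acts trivially on it. Take a single non-perturbative term on $D$, with exponent $a$.

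The case $d=9$ is the standard example $\mathbb P^4_{[1,1,1,6,9]}$. For $d\le8$ the quadratic form $J^2\cdot D$ has rank $10-d>1$, so $D$ is not diagonal.

Since $D|_D=-c_1$, the class $H=D+p^*c_1$ is nef and spans $N$, with $H^3=d$. Condition (C) holds with
\[
S=sD,\qquad s=\sqrt{2/(ad)},\qquad J_1=H+s\,p^*c_1 .
\]
So large volume vacua exist for every $d$, and they have $\rho=1$ and $\nu=9-d$. A single non-perturbative term stabilises all $11-d$ saxions. The divisor $D$ resolves a point-like singularity, yet the count $h-n-1$ would give $9-d$ flat directions.

The mechanism can be seen directly. Write $J=tH+p^*j$. Then $\tau=\frac12j^2$ and
\[
F=(c_1\cdot j)\,|u|^2-4\tau\re u+3\hx .
\]
The Hodge index theorem gives $c_1\cdot j\ge\sqrt{2d\tau}$, with equality only for $j\propto c_1$. The first term therefore aligns $j$ with $c_1$, and on that locus $F$ is the usual two-modulus potential.

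To find the masses, put $j=\sqrt{2\tau/d}\;c_1+z+O(|z|^2)$, with $z\cdot c_1=0$ and $|z|^2=-z^2$. To leading order in $1/L$, the potential $F$ contains $\frac12s\sqrt x\,|z|^2$, the kinetic term is $t|\partial z|^2/(4\V)$, and $|U|=s\sqrt x/a$. With $6\V\simeq dt^3$, the $9-d$ modes have
\begin{equation}
m^2R_{AdS}^2=a\,d^{1/3}(6\V)^{2/3}\big(1+O(1/L)\big).
\end{equation}
Up to logarithms their mass is $\V^{-7/6}$. This lies between the gravitino mass $\V^{-1}$ and the volume modulus mass $\V^{-3/2}$. Their axionic partners stay massless, so the light sector consists of $\Phi$ and $10-d$ axions.

\section{Implications for the Bootland}\label{sec:bootland}

Conlon and Quevedo listed modifications of the light Lagrangian which they expected to lie in the swampland. These were to change the sign of the exponent in the axion kinetic term, to change $\lambda$, or to change individual couplings. Theorems \ref{thm:vacua} and \ref{thm:couplings} show that none of them arises in an isotropic large volume limit of \eqref{model}, for any Calabi-Yau and any choice of the instanton data. By Theorem \ref{thm:dims}, anisotropic limits cannot change $\Delta_*$ either. A CFT argument which excluded the resulting data could therefore not be avoided by changing the geometry within this class.

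The results also give more data to test. Through third order, the isotropic vacua lie on a single curve in the plane spanned by $\Delta_\Phi$ and the cubic coupling. At fourth order they lie on one side of the curve traced by the two-modulus model:
\begin{equation}
\lim_{\V\to\infty}\ \frac1{\ep^4}\left[\frac{V'''}{\lambda^3V}-\left(2-\ep-\frac{\ep^2}9+\frac{2\ep^3}9\right)\right]=-\frac{2+4\sigma^2}9\le-\frac29 .
\end{equation}
Every model with one instanton saturates this bound. At tree level $V'''$ determines the structure constant $C_{\Phi\Phi\Phi}$, given $\Delta_\Phi$ and the central charge, so the bound is a statement about CFT data.

Finally, a recent holographic constraint \cite{BPR} requires cubic couplings to vanish for extremal arrangements of dimensions. By Theorem \ref{thm:dims}, the only finite limiting dimensions among the K\"ahler moduli are $3$ and the irrational number $\Delta_*$. No relation $\Delta_1=\Delta_2+\Delta_3+2m$ with integer $m\ge0$ holds among them. This sector therefore passes the test on every Calabi-Yau.

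\section{Conclusions}

The holographic universality of LVS does not rest on a Swiss cheese ansatz. At a large volume minimum, the Hodge index theorem forces the instanton divisors to be contractible to points. This fixes the form of the volume potential, and with it $\Delta_\Phi$ and the couplings of $\Phi$. Expressed through $\Delta_\Phi$, the self-couplings of an isotropic vacuum are universal for three more orders than was known. At fourth order they obey a sharp inequality.

These are theorems about the supergravity \eqref{model}, with $g_s$ as a free parameter. We have not addressed which values of $g_s$ the fluxes can realise, and we have not treated racetracks or instantons on reducible or linearly dependent divisors. Bulk string loops are expected to lift the fibre moduli, with $m^2R_{AdS}^2\to0$ in isotropic limits \cite{CQ,CCQ}. Corrections localised on the small cycles need not be suppressed by powers of the volume \cite{Junghans}, and they could alter the subleading coefficients in \eqref{DeltaR} and \eqref{couplings}. The existence of the dual CFT, and the bootland conjectures themselves, remain open.

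\begin{thebibliography}{99}
\bibitem{CQ} J.~P.~Conlon and F.~Quevedo, \emph{Putting the Boot into the Swampland}, JHEP 03 (2019) 005, arXiv:1811.06276.
\bibitem{BBCQ} V.~Balasubramanian, P.~Berglund, J.~P.~Conlon and F.~Quevedo, \emph{Systematics of Moduli Stabilisation in Calabi-Yau Flux Compactifications}, JHEP 03 (2005) 007, hep-th/0502058.
\bibitem{CQS} J.~P.~Conlon, F.~Quevedo and K.~Suruliz, \emph{Large-Volume Flux Compactifications: Moduli Spectrum and D3/D7 Soft Supersymmetry Breaking}, hep-th/0505076.
\bibitem{dAGQV} S.~de Alwis, R.~K.~Gupta, F.~Quevedo and R.~Valandro, \emph{On KKLT/CFT and LVS/CFT Dualities}, JHEP 07 (2015) 036, arXiv:1412.6999.
\bibitem{CR} J.~P.~Conlon and F.~Revello, \emph{Moduli Stabilisation and the Holographic Swampland}, LHEP 2020 (2020) 171, arXiv:2006.01021.
\bibitem{CNR} J.~P.~Conlon, S.~Ning and F.~Revello, \emph{Exploring the Holographic Swampland}, JHEP 04 (2022) 117, arXiv:2110.06245.
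\bibitem{CKM} M.~Cicoli, M.~Kreuzer and C.~Mayrhofer, \emph{Toric K3-Fibred Calabi-Yau Manifolds with del Pezzo Divisors for String Compactifications}, arXiv:1107.0383.
\bibitem{Gray} J.~Gray, Y.-H.~He, V.~Jejjala, B.~Jurke, B.~D.~Nelson and J.~Sim\'on, \emph{Calabi-Yau Manifolds with Large Volume Vacua}, arXiv:1207.5801.
\bibitem{AACQS} S.~AbdusSalam, S.~Abel, M.~Cicoli, F.~Quevedo and P.~Shukla, \emph{A Systematic Approach to K\"ahler Moduli Stabilisation}, arXiv:2005.11329.
\bibitem{CCQ} M.~Cicoli, J.~P.~Conlon and F.~Quevedo, \emph{General Analysis of LARGE Volume Scenarios with String Loop Moduli Stabilisation}, arXiv:0805.1029.
\bibitem{BBHL} K.~Becker, M.~Becker, M.~Haack and J.~Louis, \emph{Supersymmetry Breaking and $\alpha'$-Corrections to Flux Induced Potentials}, hep-th/0204254.
\bibitem{Laz} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley (1978).
\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of Minimal Models for Varieties of Log General Type}, J.\ Amer.\ Math.\ Soc.\ 23 (2010) 405.
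\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}, Springer (1988).
\bibitem{MV} D.~R.~Morrison and C.~Vafa, \emph{Compactifications of F-Theory on Calabi-Yau Threefolds II}, hep-th/9603161.
\bibitem{BPR} N.~Bobev, H.~Paul and F.~Revello, \emph{A Holographic Constraint on Scale Separation}, arXiv:2512.11031.
\bibitem{Junghans} D.~Junghans, \emph{LVS de Sitter Vacua are in the Swampland}, arXiv:2201.03572.
\end{thebibliography}

\end{document}
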